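\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\df}{def}

\title{Exponential Lower Bounds for Set-Multilinear Circuits\\ with Few Reorderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove exponential lower bounds for sums of non-commutative circuits in which every summand may use its own order of the variable sets. Over every field, we give a set-multilinear polynomial of degree $d$ that has a formula of size $d^{O(1)}$ and product-depth three, but for which any such sum has total size $2^{\Omega(d^{1/3})}$.

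Exponential bounds were known for sums of ordered branching programs (Chatterjee, Kush, Saraf and Shpilka, CCC 2024) and, very recently, for a single non-commutative circuit (Raz, and independently Liu and Sra). For sums of circuits, the best bound we know of was the quasi-polynomial one inherited from general circuits.

This is the first case of a hierarchy theorem. The \emph{order-depth} of a set-multilinear circuit is the largest number of gates on a path that may change the order of the variable sets. Neither the ordinary depth nor the number of orders is restricted. We show that order-depth $\Delta$ requires size $2^{\Omega(d^{1/(\Delta+2)})}$ for a polynomial with formulas of size $d^{O(\Delta)}$ and order-depth $\Delta+1$. The exponent $1/(\Delta+2)$ cannot be raised above $1/\Delta$. The same lower bound holds for the Gram determinant $\det(XY^{\mathsf T})$, and a similar one for the permanent in characteristic zero. The proof applies OpenAI's Euclidean pricing theorem to a random placement of the variable sets.
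\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Background.}
Suppose that the variables of a polynomial are divided into $d$ sets. The polynomial is \emph{set-multilinear} if each monomial takes one variable from every set, and a circuit is set-multilinear if each gate computes such a polynomial on some of the sets. Exponential lower bounds for these circuits have been sought since the work of Nisan and Wigderson \cite{NW97}.

One way to restrict the model is to limit its use of commutativity. Fix an order of the sets, and require every product gate to multiply a polynomial on an interval of that order by a polynomial on the next interval. The result is essentially a non-commutative circuit. If one factor is always a linear form on the right, it is an \emph{ordered} algebraic branching program (ABP), and Nisan's rank argument \cite{Nis91} gives exponential lower bounds.

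\paragraph{Euclidean prices.}
In November 2026, Anthropic \cite{Cla26} and OpenAI \cite{OAI26a,OAI26b} announced super-polynomial lower bounds for general arithmetic circuits. OpenAI's method places the indices of a tensor at points of a Euclidean space and assigns a \emph{price} to the placed tensor. The bounds for general circuits are quasi-polynomial. The strongest one reported in \cite{Raz26} is $N^{\Omega(\log N/(\log\log N)^2)}$ for $N$ variables.

For non-commutative circuits, prices give much more. Raz \cite{Raz26} proved a bound of $n^{\Omega(d)}$ in $n$ variables, and he reports independent exponential bounds by Liu and by Sra. His proof puts the $d$ positions around a circle, in the order used by the circuit.

\paragraph{Many orders.}
What happens if we may add up circuits that use different orders? For ordered ABPs this question was studied in \cite{AR16,BDS24}, and Chatterjee, Kush, Saraf and Shpilka \cite{CKSS24} proved a bound of $2^{\Omega(d^{1/3})}$ for arbitrary sums. Neither known method handles sums of circuits.
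\begin{itemize}
\item The bound of \cite{CKSS24} uses the rank of the coefficient matrix across a random balanced partition. A polynomial-size circuit in a \emph{single} order can have full rank across all balanced partitions (\cite{RY08}; see \cite{KS23} for the set-multilinear version).
\item The placement of \cite{Raz26} is fitted to one order. The hard polynomial there is a product of inner products, and it is easy in a suitable other order.
\end{itemize}

\paragraph{Our Results.}
We prove an exponential bound for sums of circuits, and we allow the operation of summing over orders to be nested. In an \emph{ordered circuit} (Definition~\ref{def:circuit}), each gate lists its variable sets in some order, and product gates concatenate these lists. Only designated sum gates, the \emph{reordering gates}, may combine or change orders. The output is such a gate. The \emph{order-depth} is the largest number of reordering gates on a path.

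Order-depth one is the model of sums of non-commutative circuits in arbitrary orders. A circuit of product-depth $\Delta$ has order-depth at most $\Delta$, and every set-multilinear circuit has some order-depth.

\begin{theorem}\label{thm:hierarchy}
Let $\F$ be any field, let $\Delta\ge1$, and let $d=R^{\Delta+2}$, where $R\ge2^{50}$ is a power of two. There is an explicit set-multilinear polynomial $Q_{d,\Delta}$ of degree $d$ with the following properties.
\begin{enumerate}
\item It has a set-multilinear formula of size $d^{O(\Delta)}$, order-depth $\Delta+1$ and product-depth $\Delta+2$.
\item Every ordered circuit of order-depth at most $\Delta$ that computes it has size $2^{\Omega(d^{1/(\Delta+2)})}$.
\end{enumerate}
The implied constants are absolute.
\end{theorem}

For $\Delta=1$ we obtain the bound $2^{\Omega(d^{1/3})}$ of \cite{CKSS24}, now against circuits in place of ABPs, and for a polynomial with a small constant-depth formula. For every constant $\Delta$, one more level of reordering gives an exponential saving. The separation stays super-polynomial for all $\Delta=o(\log d/\log\log d)$.

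\begin{remark}
For constant $\Delta$, depth reduction (\cite{Tav15}; see \cite{KS22} for the set-multilinear form) turns a set-multilinear circuit of size $d^{O(1)}$ into one of product-depth $\Delta$ and size $2^{O(d^{1/\Delta}\log d)}$. So no polynomial with small set-multilinear circuits admits an exponent larger than $1/\Delta$ in Theorem~\ref{thm:hierarchy}.
\end{remark}

The lower bound also applies to familiar polynomials. In the next statement the variable sets are the rows of the matrices.

\begin{theorem}\label{thm:natural}
There are absolute constants $A,c>0$ such that the following hold for all $\Delta\ge1$.
\begin{enumerate}
\item Over any field, let $X,Y$ be $h\times n$ matrices of variables with $n\ge h^A$. Ordered circuits of order-depth $\Delta$ for $\det(XY^{\mathsf T})$ have size $2^{\Omega(h^{1/(\Delta+2)})}$.
\item In characteristic zero, ordered circuits of order-depth $\Delta$ for the $N\times N$ permanent have size $2^{\Omega(N^{c/\Delta})}$.
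\end{enumerate}
\end{theorem}

The Gram determinant has general ABPs of polynomial size, so the first item is another exponential separation.

We do not obtain exponential bounds for unrestricted set-multilinear circuits. Our variable sets also have to be larger than in \cite{CKSS24}: their size is a large fixed power of $d$. The only non-elementary result used in our proofs is the pricing theorem, stated below as Theorem~\ref{thm:price}.

\paragraph{Other Related Work.}
Random partitions give quasi-polynomial bounds for multilinear formulas \cite{Raz09} and exponential bounds for constant-depth multilinear circuits \cite{RY09}. For set-multilinear formulas of product-depth $\Delta$, Kush and Saraf \cite{KS22} proved a bound of $d^{\Omega(d^{1/\Delta}/\Delta)}$, which is stronger than ours in that narrower model. Hierarchies in product-depth appear in \cite{RY09,CELS18,LST21}.

Circuits with few parse trees are treated in \cite{AR16,LLS19,FLOS20}. A small circuit of order-depth one can already have exponentially many parse trees. The recent preprint \cite{Ord26} uses prices to study the cost of ordering set-multilinear ABPs.

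\paragraph{Proof overview.}
The hard polynomial can be restricted to a product of inner products along many different perfect matchings of the variable sets. We choose the matching at random and put each matched pair at a random pair of antipodal points of a sphere of constant dimension. The product of inner products then has the largest price that its format allows. We call the gap between this maximum and the price of a tensor its \emph{deficiency}. A factor has positive deficiency if the vectors of its variable sets have a large sum. This follows from a wire construction of \cite{OAI26b,Raz26}.

Between reordering gates, the circuit is non-commutative. We cut each parse tree there into clusters of about $k$ variable sets. With overwhelming probability, \emph{every} way of doing so gives clusters whose vector sums have average length $\Omega(\sqrt k)$. The failure probability is small enough for a union bound over all gates.

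For scalar signs and one fixed partition, an estimate of this kind is due to Kush and Saraf \cite{KS22}. We also use their form of the induction from \cite{LST21}, in which a term has either one large factor or many small ones. Here the circuit offers exponentially many partitions, and for scalar signs some of them are balanced. We deal with this by using a large constant number of independent signs, and a chaining argument that reduces the number of relevant partitions to a constant per cluster.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base two. We call the variable sets \emph{letters}. A \emph{word} is a nonempty sequence of distinct letters.

\begin{definition}[Ordered circuits]\label{def:circuit}
Each gate $v$ of an ordered circuit carries a word $U_v$ and computes a polynomial $g_v$ that is set-multilinear in the letters of $U_v$. There are four kinds of gates.
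\begin{itemize}
\item An \emph{input} has a one-letter word and computes any linear form in that letter.
\item A \emph{product} has a left and a right child, and $U_v$ is the concatenation of their words.
\item A \emph{plain sum} computes a linear combination of any number of children, all with word $U_v$.
\item A \emph{reordering gate} computes a linear combination of any number of children, whose words are arbitrary permutations of $U_v$.
\end{itemize}
The output is a reordering gate. The \emph{size} is the number of gates, and the \emph{degree} of $v$ is $|U_v|$. The \emph{height} of a gate is the largest number of reordering gates on a path from it to an input, itself included. The \emph{order-depth} is the height of the output.
\end{definition}

Suppose that a non-commutative circuit of size $s$ computes a set-multilinear polynomial with every monomial written in one fixed order of the letters. Splitting each gate into its components on the intervals of that order gives a circuit of size $O(sd^3)$ with only inputs, products and plain sums (compare \cite{HWY11}). This justifies our description of order-depth one.

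We use two operations on circuits.
\begin{itemize}
\item A \emph{letterwise substitution} replaces the variables of each letter by linear forms in a new set of variables for that letter. It changes only the inputs.
\item \emph{Fixing} a letter assigns constants to its variables and deletes it from all words. Gates with empty words become constants, and a product with a constant child becomes a plain sum.
\end{itemize}
Neither operation increases size or order-depth.

We next define the hard polynomial. We have not optimized the following absolute constants:
\[
D=2^{15},\qquad \alpha=2^{-18},\qquad \delta=\sqrt{2\pi D},\qquad C=\lceil 24\delta/\alpha^2\rceil .
\]
Given $\Delta\ge1$ and a power of two $R\ge2^{50}$, put
\[
L=2^{-25}R,\quad k_j=R^{j+1},\quad b_j=2^{21}k_j,\quad d=k_{\Delta+1},\quad h=d/2,\quad q=d^C,\quad w=\log q .
\]
The letters are $X_1,\dots,X_h,Y_1,\dots,Y_h$. A permutation $\mu$ of $[h]$ is called a \emph{wiring}. Its \emph{wires} are the pairs $\{X_z,Y_{\mu(z)}\}$, and the two letters of a wire are \emph{partners}. Write
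\[
W_\mu=\prod_{z\in[h]}\ \sum_{r\in[q]}x_{z,r}\,y_{\mu(z),r}.
\]

\begin{definition}[The polynomial $Q_{d,\Delta}$]\label{def:Q}
For $j\in[\Delta]$, divide $[h]$ into consecutive \emph{level-$j$ blocks} of size $b_j$, and identify each of them with the field of $b_j$ elements. A \emph{shuffle} is a tuple $\varphi=(\varphi_1,\dots,\varphi_\Delta)$ of permutations of $[h]$ such that $\varphi_j$ acts on each level-$j$ block by an invertible affine map. Its wiring is $\mu_\varphi=\varphi_\Delta\circ\dots\circ\varphi_1$. Let $\omega_\varphi(z)$ be the list of the $\Delta$ affine maps used on the blocks that contain $z$. Define
\[
Q_{d,\Delta}=\sum_\varphi\ \prod_{z\in[h]}\ \sum_{r\in[q]}x_{z,\omega_\varphi(z),r}\;y_{\mu_\varphi(z),r},
\]
where $X_z$ consists of the variables $x_{z,\omega,r}$ and $Y_z$ of the variables $y_{z,r}$.
\end{definition}

The blocks are nested, so $\mu_\varphi(z)$ depends only on $z$ and $\omega_\varphi(z)$. We call a set-multilinear polynomial on these $d$ letters \emph{universal} if, for every shuffle $\varphi$, some letterwise substitution turns it into $W_{\mu_\varphi}$.

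We now turn to the measure. A \emph{placed tensor} is a tensor together with a point of $\R^D$, called a site, for each of its indices. Indices at the same site are read as a single index. Adding or removing an index that takes only one value does not change the placed tensor. We use the following theorem in the form given in \cite[Section 4]{Raz26}.

\begin{theorem}[Euclidean pricing, {\cite[Theorem 1.1]{OAI26a}, \cite[Theorem 3.1]{OAI26b}}]\label{thm:price}
Over every field there is a function $H$ on placed tensors, nonnegative on nonzero tensors and with $H(0)=-\infty$, that has the following properties.
\begin{enumerate}
\item $H(T\otimes T')=H(T)+H(T')$.
\item Applying a linear map at a site does not increase $H$.
\item The $n\times n$ identity matrix, with its indices at $u$ and $v$, has price $\|u-v\|\log n$. A nonzero tensor with only one site has price $0$.
\item If $T_1,\dots,T_M$ have the same format and placement, with set of sites $\Sigma$, then
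\[
H(T_1+\dots+T_M)\le\max_i H(T_i)+\delta(\Sigma)\log M .
\]
Here $\delta(\Sigma)=\sqrt{2\pi}\,\E\max_{u\in\Sigma}\langle g,u\rangle$ for a standard Gaussian vector $g\in\R^D$.
\end{enumerate}
\end{theorem}

If $\Sigma$ lies in the unit ball, then $\delta(\Sigma)\le\delta$.

\begin{definition}[Deficiency]
Assign a unit vector $\theta_i\in\R^D$ to each letter $i$, and write $\theta(S)=\sum_{i\in S}\theta_i$. A \emph{tensor on $S$} has an index with $q$ values at the site $\theta_i$ for each $i\in S$. It may have further indices, called \emph{anchors}, at the origin. Its \emph{deficiency} is
\[
\df(T)=w|S|-H(T).
\]
A set-multilinear polynomial with $q$ variables per letter is identified with its coefficient tensor, which has no anchors.
\end{definition}

\begin{claim}\label{clm:props}
\begin{enumerate}
\item (Imbalance) Let $T$ be a tensor on $S$ whose anchors jointly take at most $2^a$ values. For every $\eta\ge0$,
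\[
\df(T)\ge\eta\bigl(w\|\theta(S)\|-a\bigr)-\eta^2w|S|/2 .
\]
In particular, $\df(T)\ge0$.
\item (Products) Let $T_1,\dots,T_t$ be tensors on disjoint sets of letters. If $T$ is obtained from $T_1\otimes\dots\otimes T_t$ by a linear map at the origin, then $\df(T)\ge\sum_i\df(T_i)$.
\item (Sums) A linear combination of at most $M$ tensors on $S$ of the same format has deficiency at least $\min_i\df(T_i)-\delta\log M$.
\end{enumerate}
\end{claim}

\begin{proof}
The last two items are immediate from Theorem~\ref{thm:price}. For the first we use the construction of \cite[Lemma 5.2]{Raz26}, which follows \cite{OAI26b}.

Let $v$ be a unit vector with $\langle v,\theta(S)\rangle=\|\theta(S)\|$. Join the point $\eta v$ to each $\theta_i$, $i\in S$, by a $q\times q$ identity matrix. Join it to the origin by an identity matrix on the joint values of the anchors. Applying at $\eta v$ the linear functional whose coefficients are the entries of $T$ produces $T$. Hence
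\[
H(T)\le w\sum_{i\in S}\|\theta_i-\eta v\|+\eta a .
\]
Finally, $\|\theta_i-\eta v\|=\sqrt{1-2\eta\langle\theta_i,v\rangle+\eta^2}\le1-\eta\langle\theta_i,v\rangle+\eta^2/2$.
\end{proof}

\section{Main Result}\label{sec:main}

We begin with the placement and the deficiency of the hard polynomial. Given a wiring $\mu$, choose independent uniform vectors $\sigma_1,\dots,\sigma_h\in\{-1,1\}^D$. Give $X_z$ the sign vector $\sigma_z$ and its partner the sign vector $-\sigma_z$. For a set $S$ of letters, let $\sigma(S)$ be the sum of their sign vectors, with coordinates $\sigma^\nu(S)$ for $\nu\in[D]$. Place each letter at its sign vector divided by $\sqrt D$. Then
\begin{equation}\label{eq:norms}
\|\theta(S)\|\ge\frac1D\sum_{\nu\in[D]}|\sigma^\nu(S)| .
\end{equation}

\begin{claim}\label{clm:hard}
The polynomial $Q_{d,\Delta}$ is universal. For every wiring $\mu$ and every choice of signs, $\df(W_\mu)=0$.
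\end{claim}

\begin{proof}
Given $\varphi$, replace $x_{z,\omega,r}$ by $x_{z,r}$ if $\omega=\omega_\varphi(z)$, and by zero otherwise. The lists $\omega_\varphi(z)$ determine $\varphi$, so the only surviving summand is $W_{\mu_\varphi}$.

The tensor $W_\mu$ is a product of $h$ identity matrices, each between two sites at distance $2$. Its price is therefore $2hw=dw$.
\end{proof}

Both lower bounds of the introduction will follow from the next statement.

\begin{theorem}\label{thm:main}
With the parameters of Section~\ref{sec:prelim}, every ordered circuit of order-depth at most $\Delta$ that computes a universal polynomial has more than $2^L$ gates.
\end{theorem}

\begin{proof}
The proof uses three lemmas. The first shows that a random wiring is badly suited to any fixed word. The second turns this into imbalance, and the third turns imbalance into deficiency.

A partition of a word is \emph{noncrossing} if there are no four positions $p_1<p_2<p_3<p_4$ with $p_1,p_3$ in one part and $p_2,p_4$ in another. A letter is \emph{captured} by a partition if its partner lies in the same part. A word of length $m$ is \emph{$k$-tangled} if every noncrossing partition into parts of size less than $2k$ leaves at least $m/4$ of its letters uncaptured.

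\begin{lemma}\label{lem:tangled}
Fix a word $U$ of length $m$ and a level $j\in[\Delta]$. For a uniformly random shuffle $\varphi$, the word $U$ is $k_j$-tangled under $\mu_\varphi$ with probability at least $1-\exp(-m/(2^{23}k_j))$.
\end{lemma}

\begin{proof}
Write $k=k_j$ and $b=b_j$. Condition on all $\varphi_i$ with $i\ne j$, and let $\psi=\varphi_\Delta\circ\dots\circ\varphi_{j+1}$. For each level-$j$ block $B$, the wiring matches the letters $X_z$, $z\in B$, with the letters $Y_z$, $z\in\psi(B)$. These matchings are independent for different blocks. Within a block, the partners of two distinct $X$-letters form a uniform ordered pair of distinct $Y$-letters.

Let $U_B$ be the subsequence of $U$ formed by those of these $2b$ letters that occur in $U$, and let $u_B$ be its length. Let $N_B$ be the largest number of letters captured by a noncrossing partition of $U_B$ into parts of size less than $2k$.

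\begin{claim}\label{clm:block}
$\E N_B\le u_B/4$.
\end{claim}

\begin{proof}
Put $u=u_B\le2b$ and $K=128k$, so that $b=2^{14}K$. If $u<K$, the expected number of wires inside $U_B$ is at most $u^2/b$, and $\E N_B\le2u^2/b\le u/4$.

Suppose that $u\ge K$. Cut $U_B$ into $p\le2u/K$ consecutive segments of length at most $K$. The \emph{type} of a wire inside $U_B$ is the set of one or two segments that contain its letters. Let $Z$ be the number of ordered pairs of distinct wires inside $U_B$ with equal types.

Two wires can have equal types in two ways.
\begin{itemize}
\item Their $X$-letters share a segment, and so do their $Y$-letters. There are at most $uK$ choices for the $X$-letters, and for each the probability is at most $uK/(b(b-1))$.
\item The $X$-letter of each shares a segment with the $Y$-letter of the other. There are at most $u^2$ choices for the $X$-letters, and for each the probability is at most $K^2/(b(b-1))$.
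\end{itemize}
Thus $\E Z\le4u^2K^2/b^2$.

Consider any noncrossing partition with parts of size less than $2k$. Call a part \emph{wide} if it meets at least three segments. Assign to each wide part a segment that it meets, other than its first and last. Two parts assigned the same segment would cross. So there are at most $p$ wide parts, containing at most $2kp$ letters.

The parts that meet exactly two segments define a graph on the segments with no crossing chords, which has at most $2p$ edges. Hence the wires lying inside parts that are not wide have at most $3p$ types. If there are $y$ such wires, Cauchy--Schwarz gives $y^2\le3p(Z+y)$, and so $y\le3p+\sqrt{3pZ}$. It follows that $N_B\le(2k+6)p+2\sqrt{3pZ}$. By concavity of the square root,
\[
\E N_B\le\frac{16ku}{K}+2\sqrt{\frac{6u}{K}}\cdot\frac{2uK}{b}\le\frac u8+4u\sqrt{\frac{12K}{b}}\le\frac u4 .\qedhere
\]
\end{proof}

A noncrossing partition of $U$ induces one on each $U_B$, so it captures at most $\sum_BN_B$ letters. If $U$ is not tangled, this sum exceeds $3m/4$, whereas its mean is at most $m/4$. The variables $N_B\in[0,u_B]$ are independent, and $\sum_Bu_B^2\le2bm$. Hoeffding's inequality bounds the probability by $\exp(-m/(4b))$.
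\end{proof}

Let $\cL$ be a family of intervals of a word $U$, any two of which are nested or disjoint. For $I\in\cL$, the \emph{cluster} $S_I$ consists of the letters of $I$ that lie in no smaller member of $\cL$. The \emph{remainder} consists of the letters that lie in no member. We call $\cL$ a \emph{$k$-clustering} if $k\le|S_I|<2k$ for all $I\in\cL$ and the remainder has fewer than $k$ letters.

The clusters and the remainder form a noncrossing partition. Write $\tau=|U|/k$, and let $c_I$ be the number of maximal members of $\cL$ strictly inside $I$. Then
\begin{equation}\label{eq:count}
|\cL|\le\tau\qquad\text{and}\qquad\sum_{I\in\cL}(1+c_I)\le2\tau .
\end{equation}
We say that $U$ is \emph{$k$-imbalanced} if every $k$-clustering satisfies
\[
\sum_{I\in\cL}\|\theta(S_I)\|\ge\alpha\tau\sqrt k .
\]

\begin{lemma}\label{lem:imbalance}
Fix a wiring, a power of two $k\ge2^{100}$, and a $k$-tangled word $U$ of length $m=\tau k$ with $\tau\ge32$. Over the choice of signs, $U$ is $k$-imbalanced with probability at least $1-2^{-\tau}$.
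\end{lemma}

\begin{proof}
Number the positions of $U$ from zero. Put $\varepsilon=2^{-100}$ and $\ell=\varepsilon k$. A \emph{cell} is a dyadic interval of length $\ell$. The \emph{core} $\widetilde S_I$ of a cluster is the union of the cells contained in it.

By \eqref{eq:count}, the clusters of a $k$-clustering consist of at most $2\tau$ maximal intervals in total. Split each of these into maximal dyadic intervals, of which there are at most two of each length. The pieces of length at least $\ell$ make up the cores. The other pieces number at most $4\tau$ for each length, and together they contain at most $4\tau\ell=4\varepsilon m$ letters.

We show that the short pieces contribute little and that the cores contribute a lot. In both steps we use $\sum_{i\le t}\binom Mi\le(eM/t)^t$ for $0<t\le M$.

\begin{claim}\label{clm:fine}
With probability at least $1-2^{-99\tau}$, every $k$-clustering and every $\nu\in[D]$ satisfy
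\[
\sum_{I\in\cL}|\sigma^\nu(S_I\setminus\widetilde S_I)|\le2^{-18}\tau\sqrt k .
\]
\end{claim}

\begin{proof}
Fix $\nu$ and a dyadic length $k/x<\ell$, so that $x\in\{2^{101},2^{102},\dots\}$. There are at most $\tau x$ dyadic intervals of this length. The number of ways to choose at most $4\tau$ of them, each with a sign, is at most $(2x)^{4\tau}$.

For a fixed choice, the signed sum $\sum_J\pm\sigma^\nu(J)$ involves at most $4\tau k/x$ letters. Each wire has two letters. So this is a combination of independent signs whose squared coefficients add up to at most $8\tau k/x$. It exceeds $16\tau\sqrt k\,x^{-1/4}$ with probability at most $e^{-16\tau\sqrt x}$.

We have $(2x)^4e^{-16\sqrt x}\le1/x$. Hence, except with probability $x^{-\tau}$, every collection of at most $4\tau$ dyadic intervals of this length satisfies $\sum_J|\sigma^\nu(J)|\le16\tau\sqrt k\,x^{-1/4}$. To finish, sum over $x$ and take a union bound over $\nu$, using
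\[
16\sum_{r\ge101}2^{-r/4}\le2^{-18}\qquad\text{and}\qquad D\sum_{r\ge101}2^{-r\tau}\le2^{-99\tau}.\qedhere
\]
\end{proof}

\begin{claim}\label{clm:coarse}
With probability at least $1-2^{-200\tau}$, every $k$-clustering satisfies
\[
\sum_{I\in\cL}\sum_{\nu\in[D]}|\sigma^\nu(\widetilde S_I)|\ge2^{-17}D\tau\sqrt k .
\]
\end{claim}

\begin{proof}
We first count the possible lists of cores. Regard the endpoints of intervals as integers in $[0,m]$. Group them into consecutive classes, each being a multiple of $\ell$ or the gap that follows such a multiple. Write $\cL$ as a properly nested string of brackets, with a separator between consecutive classes.

This string determines the cores. Indeed, a cell lies in $S_I$ exactly when no endpoint falls in its interior and $I$ is the innermost interval containing it. The string has at most $2\tau$ brackets and a fixed number of separators, and its length is at most $3\tau/\varepsilon$. Padding with separators to a common length, we find that there are at most
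\[
2^{2\tau}\bigl(3e/(2\varepsilon)\bigr)^{2\tau}\le2^{208\tau}
\]
lists of cores.

Fix one list. Since $U$ is tangled, at least $m/4-k-4\varepsilon m\ge m/5$ letters lie in a core that does not contain their partner. Given a selection of cores, call a letter \emph{free} if it lies in a selected core and its partner lies in none of the selected cores. Under a uniformly random selection, each of those $m/5$ letters is free with probability at least $1/4$. So we can fix a selection, independently of the signs, that has at least $m/20$ free letters.

There are at most $\tau$ cores. Those with fewer than $k/40$ free letters account for at most $m/40$ free letters, and every core has fewer than $2k$ letters. Therefore we can fix $t=\lceil\tau/80\rceil$ selected cores with at least $k/40$ free letters each.

Condition on the signs of all wires that have no free letter. Every other wire meets the selected cores in exactly one letter. Thus the $tD$ quantities $\sigma^\nu(\widetilde S_I)$ for our $t$ cores are independent, and each is a constant plus a sum of at least $k/40$ independent signs.

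A sum of $r$ independent signs takes any given value with probability at most $1/\sqrt r$. Put $\beta=2^{-9}$. Each of our quantities has absolute value at most $\beta\sqrt k$ with probability at most
\[
(2\beta\sqrt k+1)\sqrt{40/k}\le3\sqrt{40}\,\beta<2^{-4}.
\]
The probability that at least half of them are this small is at most $2^{tD}2^{-2tD}\le2^{-409\tau}$. Otherwise, their absolute values add up to at least $(tD/2)\beta\sqrt k\ge2^{-17}D\tau\sqrt k$. A union bound over the lists of cores proves the claim.
\end{proof}

When both claims hold, $\sum_{I}\sum_\nu|\sigma^\nu(S_I)|\ge2^{-18}D\tau\sqrt k$ for every $k$-clustering. The lemma follows from \eqref{eq:norms}.
\end{proof}

Now consider an ordered circuit with $q$ variables per letter. Call inputs and reordering gates \emph{atoms}. A \emph{parse tree} of a gate $u$ is obtained by descending from $u$, taking both children at a product and one child at a plain sum, and stopping at atoms. If $u$ is an atom, its only parse tree is $u$ itself.

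The \emph{value} of a parse tree is the product of the coefficients on its edges and the polynomials at its atoms. These values add up to $g_u$. Every word in a parse tree is an interval of $U_u$. Let $g_u^{<k}$ be the sum of the values of the parse trees in which all atoms have degree less than $k$.

\begin{lemma}\label{lem:ordered}
Suppose that the circuit has $s\le2^L$ gates and that $L\le\sqrt k$. If $U_u$ has length $m=\tau k\ge k$ and is $k$-imbalanced, then
\[
\df(g_u^{<k})\ge\delta\tau\log d .
\]
\end{lemma}

\begin{proof}
In each parse tree that contributes to $g_u^{<k}$, pass weights upwards as follows. An atom passes its degree, and a plain sum passes what it receives. A product adds the two weights it receives. If the total is less than $k$, it passes the total. Otherwise it is \emph{marked} and passes zero.

All passed weights are less than $k$, so the total at a marked node lies in $[k,2k)$. The intervals of the marked nodes therefore form a $k$-clustering. Grouping the parse trees by this clustering gives
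\[
g_u^{<k}=\sum_\cL T_\cL .
\]
A clustering consists of at most $\tau$ intervals, so there are at most $d^{2\tau}$ terms.

Fix $\cL$, and specify the product gate $v_I$ at the marked node of each $I\in\cL$. Cutting at the marked nodes splits a parse tree into one fragment for each $I$ and a top fragment. The fragment for $I$ has root $v_I$. Its leaves are atoms of degree less than $k$, which cover $S_I$, and the $c_I$ gates $v_J$ for the maximal members $J$ strictly inside $I$.

Giving the leaves $v_J$ weight zero, no product in this fragment other than its root and these leaves may reach weight $k$. This condition concerns the fragment alone. The top fragment obeys the analogous condition. Consequently, once the gates $v_I$ are specified, the fragments can be chosen independently of one another.

Let $T_I$ be the tensor on $S_I$ with $1+c_I$ anchors, each ranging over the gates of the circuit, defined as follows. Its slice at $(v_I,(v_J)_J)$ is the sum of the values of the permitted fragments for $I$, with the leaves $v_J$ given value one. Define $T_{\mathrm{top}}$ on the remainder in the same way. Then $T_\cL$ arises from $T_{\mathrm{top}}\otimes\bigotimes_IT_I$ by equating and summing over the two anchors that name each $v_I$. This is a linear map at the origin.

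The anchors of $T_I$ take at most $2^{(1+c_I)L}$ values, and $\df(T_{\mathrm{top}})\ge0$. By Claim~\ref{clm:props}, \eqref{eq:count} and the imbalance of $U_u$, for every $\eta\ge0$,
\[
\df(T_\cL)\ge\eta\bigl(w\alpha\tau\sqrt k-2\tau L\bigr)-\eta^2w\tau k/2 .
\]
Since $L\le\sqrt k$ and $\alpha w\ge4$, the bracket is at least $w\alpha\tau\sqrt k/2$. Taking $\eta=\alpha/(2\sqrt k)$ gives
\[
\df(T_\cL)\ge w\alpha^2\tau/8\ge3\delta\tau\log d .
\]
Summing over the clusterings loses at most $2\delta\tau\log d$.
\end{proof}

We can now prove the theorem. Suppose that a circuit of order-depth at most $\Delta$ with $s\le2^L$ gates computes a universal polynomial. Choose a random shuffle $\varphi$, and then random signs for $\mu_\varphi$.

Fix a gate $u$, and consider the levels $j\in[\Delta]$ with $|U_u|\ge k_{j+1}$. The corresponding ratios $|U_u|/k_j$ are at least $R,R^2,\dots$, taken in increasing order. By Lemmas~\ref{lem:tangled} and~\ref{lem:imbalance}, the probability that $U_u$ fails to be $k_j$-imbalanced for one of these levels is at most
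\[
\sum_{i\ge1}\Bigl(e^{-R^i/2^{23}}+2^{-R^i}\Bigr)\le4e^{-4L}.
\]
As $2^L\cdot4e^{-4L}<1$, we can fix $\varphi$ and the signs so that no such failure occurs at any gate.

Apply the letterwise substitution that turns the output into $W_{\mu_\varphi}$. It does not change any word. We prove by induction on $j\in[\Delta]$ that every reordering gate $v$ of height at most $j$ and degree at least $k_{j+1}$ satisfies
\begin{equation}\label{eq:induction}
\df(g_v)\ge\delta\,(R\log d-3jL).
\end{equation}

Let $u$ be a child of $v$. Group the parse trees of $u$ that have an atom of degree at least $k_j$ according to the leftmost such atom $a$. This gives
\[
g_u=g_u^{<k_j}+\sum_a g_a\,f_a ,
\]
where $f_a$ is set-multilinear in the letters of $U_u$ outside $U_a$. Each $a$ is a reordering gate of height at most $j-1$ and degree at least $k_j$. In particular, the sum is empty when $j=1$.

We have $|U_u|/k_j\ge R$ and $L\le\sqrt{k_j}$, so Lemma~\ref{lem:ordered} gives $\df(g_u^{<k_j})\ge\delta R\log d$. By Claim~\ref{clm:props} and the induction hypothesis,
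\[
\df(g_af_a)\ge\df(g_a)\ge\delta\,(R\log d-3(j-1)L).
\]
The polynomial $g_v$ is a linear combination of at most $s(s+1)\le2^{3L}$ terms of these two kinds. This proves \eqref{eq:induction}.

The output has degree $d=k_{\Delta+1}$ and height at most $\Delta$. Since $R>3L$ and $\log d\ge\Delta$, inequality \eqref{eq:induction} gives $\df(W_{\mu_\varphi})>0$. This contradicts Claim~\ref{clm:hard}.
\end{proof}

It remains to deduce the theorems of Section~\ref{sec:intro}.

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
The lower bound follows from Claim~\ref{clm:hard} and Theorem~\ref{thm:main}, because $L=2^{-25}d^{1/(\Delta+2)}$.

For the upper bound, choose the affine maps from the top level downwards. The polynomial $Q_{d,\Delta}$ is a product over the level-$\Delta$ blocks. The factor for a level-$j$ block, given the maps on the blocks above it, is a sum over the affine map on that block. Each summand is a product over its level-$(j-1)$ blocks, or over its elements when $j=1$. For a single element $z$, the factor is $\sum_rx_{z,\omega,r}y_{z',r}$, where $z'$ is determined by $z$ and $\omega$.

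The summands for a block all involve the same letters, so the formula is set-multilinear. It has at most $dq\prod_jb_j^2=d^{O(\Delta)}$ leaves. With unbounded fan-in products, its product-depth is $\Delta+2$. Only the sums over affine maps, together with one output gate above the top product, need to be reordering gates. So the order-depth is $\Delta+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:natural}]
For the Gram determinant, let $h_0$ be the number of rows of each matrix, and let $R$ be the largest power of two with $R^{\Delta+2}\le2h_0$. If $R<2^{50}$, the asserted bound is trivial. Otherwise, define $d,h,q$ from $R$ as before. For a sufficiently large constant $A$ we have $n\ge hq+h_0$.

Reserve $h$ groups of $q$ columns. For each $z>h$, fix both $X_z$ and $Y_z$ to the same unit vector, using a different unreserved column for each $z$. Given a wiring $\mu$, set to zero all entries of $X_z$ and $Y_{\mu(z)}$ outside the $z$-th group, for every $z\in[h]$. The determinant becomes $\pm W_\mu$, and the sign can be absorbed into one letter. The polynomial left after fixing rows is therefore universal, and Theorem~\ref{thm:main} applies.

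For the permanent, let $R$ be the largest power of two with $R^{(\Delta+2)(C+1)}\le N$. We may again assume that $R\ge2^{50}$, and then $hq\le N$. Reserve $h$ groups of $q$ columns and $2h$ variable rows. For each group, fix $q-2$ further rows to its indicator vector. Fix the remaining $N-hq$ rows to the unit vectors of the unreserved columns.

Given $\mu$, set to zero all entries of $X_z$ and $Y_{\mu(z)}$ outside the $z$-th group. The permanent becomes
\[
\prod_{z\in[h]}\Bigl((q-2)!\sum_{r\ne r'}x_{z,r}\,y_{\mu(z),r'}\Bigr).
\]
In characteristic zero, each of these bilinear forms is nondegenerate. A change of basis in each $Y$-letter therefore gives $W_\mu$. Theorem~\ref{thm:main} yields the stated bound with $c=1/(3(C+1))$.
\end{proof}

\section{Discussion and Open Problems}\label{sec:open}

\begin{itemize}
\item The main remaining problem is an exponential lower bound with no limit on order-depth. By depth reduction, it would suffice to prove a bound of $2^{d^{\gamma}}$ with $\gamma>1/\Delta$ for one constant order-depth $\Delta\ge2$ and an explicit polynomial in $d^{O(1)}$ variables. Our exponent $1/(\Delta+2)$ falls short of this.

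\item We need $q\ge d^C$ in Lemma~\ref{lem:ordered}. Each cluster contributes deficiency $\Omega(\log q)$, which has to pay for the $O(\log d)$ bits that describe its endpoints. Does an exponential bound for sums of non-commutative circuits hold when each letter has only two variables? Such a bound would bear on multilinear circuits that respect no partition into sets.

\item Is $2^{d^{1/3}}$ close to the truth for $Q_{d,1}$ at order-depth one? Our argument uses clusters of size about $\log^2s$, so that their imbalance exceeds the cost of naming a gate. It uses about $\log s$ clusters for the union bound. A larger exponent would require improving one of these two steps.
\end{itemize}

\begin{thebibliography}{CKSS24}

\bibitem[AR16]{AR16} V. Arvind and S. Raja. Some lower bound results for set-multilinear arithmetic computations. \emph{Chicago Journal of Theoretical Computer Science}, 2016.

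\bibitem[BDS24]{BDS24} C. S. Bhargav, P. Dwivedi and N. Saxena. Lower bounds for the sum of small-size algebraic branching programs. \emph{TAMC}, 2024.

\bibitem[CELS18]{CELS18} S. Chillara, C. Engels, N. Limaye and S. Srinivasan. A near-optimal depth-hierarchy theorem for small-depth multilinear circuits. \emph{FOCS}, 2018.

\bibitem[CKSS24]{CKSS24} P. Chatterjee, D. Kush, S. Saraf and A. Shpilka. Lower bounds for set-multilinear branching programs. \emph{CCC}, 2024.

\bibitem[Cla26]{Cla26} Claude (Anthropic). VP $\ne$ VNP over every field. Preprint, 2026.

\bibitem[FLOS20]{FLOS20} N. Fijalkow, G. Lagarde, P. Ohlmann and O. Serre. Lower bounds for arithmetic circuits via the Hankel matrix. \emph{STACS}, 2020.

\bibitem[HWY11]{HWY11} P. Hrube\v{s}, A. Wigderson and A. Yehudayoff. Non-commutative circuits and the sum-of-squares problem. \emph{Journal of the AMS}, 2011.

\bibitem[KS22]{KS22} D. Kush and S. Saraf. Improved low-depth set-multilinear circuit lower bounds. \emph{CCC}, 2022.

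\bibitem[KS23]{KS23} D. Kush and S. Saraf. Near-optimal set-multilinear formula lower bounds. \emph{CCC}, 2023.

\bibitem[LLS19]{LLS19} G. Lagarde, N. Limaye and S. Srinivasan. Lower bounds and PIT for non-commutative arithmetic circuits with restricted parse trees. \emph{Computational Complexity}, 2019.

\bibitem[LST21]{LST21} N. Limaye, S. Srinivasan and S. Tavenas. Superpolynomial lower bounds against low-depth algebraic circuits. \emph{FOCS}, 2021.

\bibitem[Nis91]{Nis91} N. Nisan. Lower bounds for non-commutative computation. \emph{STOC}, 1991.

\bibitem[NW97]{NW97} N. Nisan and A. Wigderson. Lower bounds on arithmetic circuits via partial derivatives. \emph{Computational Complexity}, 1997.

\bibitem[OAI26a]{OAI26a} OpenAI. Preprint proving the existence of compatible Euclidean prices, November 2026. Cited here through \cite{Raz26}, where it is reference [OAI26a].

\bibitem[OAI26b]{OAI26b} OpenAI. Preprint on Euclidean pricing and arithmetic circuit lower bounds, November 2026. Cited here through \cite{Raz26}, where it is reference [OAI26b].

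\bibitem[Ord26]{Ord26} Full rank and the cost of ordering set-multilinear branching programs. arXiv:2612.30968, 2026.

\bibitem[Raz09]{Raz09} R. Raz. Multi-linear formulas for permanent and determinant are of super-polynomial size. \emph{Journal of the ACM}, 2009.

\bibitem[Raz26]{Raz26} R. Raz. Exponential lower bounds for non-commutative circuits. arXiv:2612.06725, 2026.

\bibitem[RY08]{RY08} R. Raz and A. Yehudayoff. Balancing syntactically multilinear arithmetic circuits. \emph{Computational Complexity}, 2008.

\bibitem[RY09]{RY09} R. Raz and A. Yehudayoff. Lower bounds and separations for constant depth multilinear circuits. \emph{Computational Complexity}, 2009.

\bibitem[Tav15]{Tav15} S. Tavenas. Improved bounds for reduction to depth 4 and depth 3. \emph{Information and Computation}, 2015.

\end{thebibliography}

\end{document}
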